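# Quantum Collective Creep: an Instanton Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature creep of a $d$-dimensional elastic manifold in a strong, short-range correlated pinning potential, working with the full Euclidean action. For massive dynamics we prove that the tunneling action equals, up to constant factors, the volume the manifold must sweep to reach a state of lower energy. With the standard static size of the tunneling segment, this gives $v\propto\exp[-{\rm const}/\hbar f^{\mu}]$ with $\mu=(d+\zeta)/(2-\zeta)$, where $f$ is the force and $\zeta$ the roughness exponent. For a string $\mu=5/4$. This replaces both the scaling estimate $\mu=1$ and the renormalization group prediction $\ln(1/v)\propto1/\hbar^2f^2$. With Ohmic friction we find $\mu=(d+2\zeta)/(2-\zeta)$, with no crossover to inertial behavior at small forces. The static scaling is assumed only to bound $\mu$ from below. The opposite bound is derived for the infinite system, rare barriers included, and by itself excludes an exponent proportional to $1/\hbar^2$ in this model.

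## I. Introduction

Flux lines, domain walls and charge density waves are pinned by impurities, yet they move under forces $f$ far below the critical one. At finite temperature, segments of growing size are activated over growing barriers [1,2], and

$$v\propto e^{-U(f)/T},\qquad U(f)\propto f^{-\mu_T},\qquad \mu_T=\frac{d+2\zeta-2}{2-\zeta}.\tag{1}$$

At $T=0$ the segments must tunnel, and one expects

$$v\propto\exp[-{\rm const}/\hbar^{\alpha}f^{\mu}].\tag{2}$$

Two answers for $\alpha$ and $\mu$ have been proposed. The scaling theory [3,4] treats the segment as a single particle. It gives $\alpha=1$, with $\mu=(d+2\zeta-1)/(2-\zeta)$ for massive and $\mu=(d+2\zeta)/(2-\zeta)$ for dissipative dynamics. Gorokhov, Fisher and Blatter (GFB) [4] applied the functional renormalization group to a quasiclassical Langevin equation. They obtained $\alpha=2$ and $\mu=2(d+2\zeta-1)/(2-\zeta)$, both for massive dynamics and, at the lowest forces, in the presence of friction. They suggested rare barriers as a possible cause and left the validity of the result open. They also pointed out that intermediate scales might alter the tunneling exponent.

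A related frequency-resolved renormalization has recently been used for the quantum random-field Ising model [5]. Explicit instantons are known for a one-dimensional charge density wave, where Nattermann, Giamarchi and Le Doussal found $\mu=1/2$ [6,7]. Neither of the massive formulas above reproduces this value.

In this paper we bound the instanton action of a lattice manifold from both sides. The massive action is proportional to the swept volume, which leads to

$$\alpha=1,\qquad \mu=\frac{d+\zeta}{2-\zeta}=\mu_T+1.\tag{3}$$

The closest precedents are the instanton of Ref. [6], whose action is proportional to its length, and the droplet theory of quantum spin glasses [8], where tunneling rates are taken to be exponentially small in the droplet volume. Our use of ordered configurations extends to imaginary-time paths the classical arguments of Middleton [9] and of Kolton, Rosso, Giamarchi and Krauth [10].

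Section II defines the model, and Section III gives a heuristic explanation of (3). Section IV contains the derivations and the results. Section V discusses what has been assumed, and two probabilistic estimates are proved in the appendices.

## II. Model and Effective Action

We consider real displacements $u_z$ on a periodic cubic lattice of $N^d$ sites, $d\le3$, with energy

$$V_f[u]=\frac12\sum_{\langle zz'\rangle}(u_z-u_{z'})^2+\sum_z\big[U_z(u_z)-fu_z\big].\tag{4}$$

The index $f$ is dropped where no confusion can arise. As in Ref. [6], a site represents one pinning volume, so that the pinning is strong.

Site $z$ has wells at the points $\phi_z+\mathbb Z$, with independent offsets $\phi_z$ uniform in $[0,1)$. The well energies are independent and identically distributed in $[0,\epsilon_0]$, and $\epsilon_z(x)$ denotes their linear interpolation. Writing $\{\cdot\}$ for the fractional part, we take

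$$U_z(x)=\epsilon_z(x)+\frac k2\{x-\phi_z\}\big(1-\{x-\phi_z\}\big),\qquad k>2d.\tag{5}$$

Thus $0\le U_z\le U_0\equiv\epsilon_0+k/8$. This is random-bond disorder for random well energies and periodic disorder for $\epsilon_0=0$. To obtain a steady state we repeat the medium along $u$ with a period $M$, a fixed power of $N$. Constants $c,C$ may depend on the microscopic parameters but never on $f$, $N$ or $\hbar$.

We use three properties of the model. First, the distribution of the disorder is invariant under $U_z(x)\to U_z(x+s_z)$ for any fixed real $s_z$ (statistical tilt symmetry).

Second, we can write

$$V[u]=\tilde V[u]+\sum_zW(u_z-\phi_z),\qquad W(x)=\frac\kappa2\{x\}(1-\{x\}),\tag{6}$$

with $\kappa=k-2d>0$. Between neighboring wells $\partial^2\tilde V/\partial u_z^2=2d-k+\kappa=0$, so $\tilde V$ is linear in each $u_z$ separately. Every metastable state is therefore a *well configuration*, with all sites in wells. It obeys $|\Delta u_z+f|\le F\equiv k/2+\epsilon_0$, where $\Delta$ is the lattice Laplacian.

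Third, let $\wedge$ and $\vee$ denote the sitewise minimum and maximum. Comparing bond by bond gives

$$V[x]+V[x']\ge V[x\wedge x']+V[x\vee x'].\tag{7}$$

We say that $x$ lies behind $x'$ if $x\le x'$ at every site.

A path $x(\tau)$ that starts and ends in a state $u$ has the Euclidean action [11]

$$S_u[x]=\int d\tau\Big(\frac\rho2|\dot x|^2+V[x]-V[u]\Big)+\frac\eta2\int\frac{d\omega}{2\pi}|\omega||x_\omega|^2.\tag{8}$$

Here $\rho>0$, $\eta\ge0$, and $|\cdot|$ is the Euclidean norm over sites. The last term equals $(\eta/4\pi)\iint d\tau\,d\tau'\,|x(\tau)-x(\tau')|^2/(\tau-\tau')^2$. The bounce is the lowest saddle through which $u$ decays, and its action is

$$S_B(u)=\inf_{\rm families}\ \max_{x\in{\rm family}}S_u[x].\tag{9}$$

The infimum runs over continuous one-parameter families that lead from the constant path to a path of negative action.

We adopt the usual semiclassical kinetics. A state decays at a rate $\propto\exp(-S_B/\hbar)$. The released energy is carried away, and the manifold relaxes by gradient descent into a lower metastable state. For $\hbar\to0$ the velocity is $v\propto\exp[-S(f)/\hbar]$. The action $S(f)$ is at least the largest $S_B$ met repeatedly in the sequence of least-action decays, and at most the largest $S_B$ in the sample.

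We shall compare $S(f)$ with two static quantities, defined for well configurations $u$ and $p=1,2$ by

$$\Omega_p(u,f)=\min\Big\{\sum_z\delta_z^p:\ \delta_z\in\{0,1,2,\dots\},\ V_f[u+\delta]<V_f[u]\Big\},\tag{10}$$

and $\Omega_p(f)=\max_u\Omega_p(u,f)$. Thus $\Omega_1(f)$ is the volume that the most stable configuration must sweep to lower its energy. We work in the collective regime $\Omega_p\ge2$.

## III. Scaling Arguments

This section is heuristic. Only Eq. (11) is used later, and each use is indicated.

### A. Statics and Thermal Creep

A segment of size $L$ has competing positions a distance $L^\zeta$ apart, whose energies differ by $L^{d+2\zeta-2}$. The work $fL^{d+\zeta}$ makes up this difference at $L_f\sim f^{-1/(2-\zeta)}$, where the displacement is $u_f\sim L_f^\zeta$ [1,2]. In our notation,

$$\Omega_p(f)\sim L_f^d\,u_f^p\sim f^{-(d+p\zeta)/(2-\zeta)}.\tag{11}$$

### B. Quantum Creep with Inertial Dynamics

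The single-particle estimate lets a mass $\rho L_f^d$ tunnel a distance $u_f$ under the thermal barrier $U(f)$. This gives $S\sim L_f^{d+2\zeta-1}$.

The barrier is this low, however, only along a path on which small pieces move one after another, each staying near its own optimum. On such a path every site crosses about $u_f$ local barriers, and each crossing costs a finite action. The total is of order $L_f^du_f$.

Alternatively, all sites may move together in a time $\tau$. The segment then loses its pinning energy, which is of order $L_f^d$. The action $\rho L_f^du_f^2/\tau+L_f^d\tau$ again has a minimum of order $L_f^du_f$.

A low barrier and a short path are thus incompatible. For $\zeta<1$ both routes exceed the single-particle estimate by the divergent factor $L_f^{1-\zeta}$.

### C. Quantum Creep with Dissipative Dynamics

Friction contributes about $\eta L_f^du_f^2$ whatever the barrier height. For $\zeta>0$ this exceeds the inertial action by a factor $u_f$. Friction should therefore become more important as $f$ decreases.

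## IV. Instanton Analysis

### A. Energy near a Stable Configuration

Let $b$ be a well configuration with $R=\Omega_p(b,f)\ge2$. For real displacements $y\ge0$ define

$$r_1(y)=\sum_z\Sigma(y_z),\qquad\Sigma(x)=\int_0^x\sqrt{W},\qquad r_2(y)=\sum_zy_z^2.$$

We show that there is a constant $c_1(d,\kappa)>0$ such that

$$V[b+y]-V[b]\ge\frac12\sum_zW(y_z)\qquad\text{whenever } r_p(y)\le c_1R.\tag{12}$$

We call this set of displacements $\mathcal R$. Within it, each site pays for its own barrier, and the other sites cannot compensate.

The proof rounds $y$ to integers. Put $a=\min(1/2,\kappa/16d)$, and call a site *active* if $y\ge a$ at that site or at one of its neighbors.

At an inactive site the slope of $\tilde V$ in $y_z$ is

$$V[b+e_z]-V[b]-\sum_{z'\sim z}y_{z'}\ \ge\ -2da,$$

where $e_z$ advances site $z$ by one well. We used $R\ge2$, which means that no single-site step lowers the energy. Setting $y_z$ to zero therefore raises $\tilde V$ by at most $2da\,y_z\le W(y_z)/2$. We do this at all inactive sites in turn.

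Next we round the active sites up or down, one at a time. Since $\tilde V$ is linear in each variable, one of the two choices never raises it. The resulting integer displacement $\delta$ satisfies

$$\tilde V[b+y]\ge V[b+\delta]-\frac12\sum_zW(y_z),\qquad \sum_z\delta_z^p\le(2d+1)\sum_{z:\,y_z\ge a}\lceil y_z\rceil^p.$$

For $y_z\ge a$ we have $\lceil y_z\rceil\le y_z/a$ and $\lceil y_z\rceil\le2\Sigma(y_z)/\Sigma(a)$. Choose $c_1$ smaller than both $a^2/(2d+1)$ and $\Sigma(a)/(4d+2)$. Then $\sum\delta_z^p<R$, so $V[b+\delta]\ge V[b]$. Equation (12) now follows from (6).

### B. No-Passing Rule for Instantons

Let $x(\tau)$ start and end in a state $u\le b$. The increments of $x\wedge b$ and of $x\vee b$ have the same sign at each site and add up to the increment of $x$. Splitting the path in this way cannot increase the kinetic or the frictional term. Together with (7), this gives

$$S_u[x]\ge S_u[x\wedge b]+S_b[x\vee b].\tag{13}$$

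Write $x\vee b=b+y$. By (12), $S_b[b+y]\ge0$ as long as $y(\tau)$ stays in $\mathcal R$. Let $B>0$ be a lower bound on $S_b[b+y]$ for paths that stay in $\mathcal R$ and touch its outer boundary $r_p=c_1R$.

Consider a family in (9) whose maximal action is below $B$. Stop it at the first member that touches the boundary, if there is one, and replace each member $x$ by $x\wedge b$. By (13), no action increases. The last member has negative action, either because it did so before or because its action has dropped by at least $B$. The new family is therefore admissible. Hence

$$S_B(u)<B\quad\Longrightarrow\quad\text{the least-action decay can be taken behind }b.\tag{14}$$

The subsequent relaxation also stays behind $b$, because gradient descent preserves order [9] and $b$ is stable against small forward displacements.

This has two consequences. First, if no lower state lies behind $b$, then $S_B(b)\ge B$.

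Second, the manifold cannot remain behind any translate $b+jM$ forever. Each decay lowers the energy, and there are finitely many metastable states modulo the period. By (14), the manifold must therefore keep meeting states with $S_B\ge B$, so that

$$S(f)\ge B.\tag{15}$$

### C. Inertial Dynamics

*Lower bound.* Take $p=1$. Inside $\mathcal R$, Eq. (12) bounds the Lagrangian from below by

$$\sum_z\Big(\frac\rho2\dot y_z^2+\frac12W(y_z)\Big)\ge\sqrt\rho\sum_z\sqrt{W(y_z)}\,|\dot y_z|\ge\sqrt\rho\,\Big|\frac{dr_1}{d\tau}\Big|.$$

A trip to the boundary and back therefore costs at least

$$B=\sigma_-\Omega_1(b,f),\qquad\sigma_-=2c_1\sqrt\rho.\tag{16}$$

This holds for every $\eta\ge0$.

*Upper bound.* Set $\eta=0$, and let $\delta$ attain $\Omega_1(u,f)$. We advance the segment one layer at a time. Define

$$u^{(j)}=u+\min(\delta,j),\qquad\bar u^{(j)}=u+\max(\delta-j,0),$$

and let $n_j$ be the number of sites with $\delta_z\ge j$. Then $\sum_{j\ge1}n_j=\Omega_1(u,f)$.

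On each bond, the gradients $g_1,g_2$ of these two displacements have the same sign and add up to the gradient of $\delta$. If $g$ is the gradient of $u$, then

$$(g+g_1)^2+(g+g_2)^2\le g^2+(g+g_1+g_2)^2.$$

The force terms are additive, and the well energies cancel wherever $\delta_z\le j$. It follows that

$$V[u^{(j)}]+V[\bar u^{(j)}]\le V[u]+V[u+\delta]+2\epsilon_0n_{j+1}.$$

For $j\ge1$ the configuration $\bar u^{(j)}$ sweeps less volume than $\delta$, so minimality gives $V[\bar u^{(j)}]\ge V[u]$. Since $V[u+\delta]<V[u]$, we obtain

$$V[u^{(j)}]-V[u]\le2\epsilon_0n_{j+1}.\tag{17}$$

This holds trivially for $j=0$ as well.

On the straight segment from $u^{(j-1)}$ to $u^{(j)}$, exactly $n_j$ sites move. The parabolic barriers in (5) add at most $k/8$ per site, and the rest of the energy is convex. Thus $V-V[u]\le(2\epsilon_0+k/8)n_j$ on this segment. Traversed at the best constant speed, it costs at most $\sqrt{2\rho(2\epsilon_0+k/8)}\,n_j$.

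We now form a family by going out and back along longer and longer parts of this polygon. We then wait at $u+\delta$ until the action is negative. This gives

$$S_B(u)\le\sigma_+\Omega_1(u,f),\qquad\sigma_+=\sqrt{\rho(k+16\epsilon_0)}.\tag{18}$$

The same proof applies if the move is confined to a given box, with $\Omega_1$ minimized over moves in that box.

Choosing $b$ to maximize $\Omega_1$ and combining (15), (16) and (18), we find that for $\eta=0$, in every sample,

$$\boxed{\ \sigma_-\,\Omega_1(f)\le S(f)\le\sigma_+\,\Omega_1(f)\ }\tag{19}$$

The same two bounds relate $S_B(u)$ to $\Omega_1(u,f)$ for any single state with no lower state behind it. No assumption on the height of the collective barriers has been made.

### D. Dissipative Dynamics

Now let $\eta>0$ and let $f$ be small.

*Lower bound.* Choose $b$ with $\Omega_2(b,2f)=\Omega_2(2f)\equiv R$, and apply (12) at the force $2f$. At the actual force $f$ we then have, inside $\mathcal R$,

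$$V_f[b+y]-V_f[b]\ge f\sum_zy_z\ge\frac\beta2|y|^2,\qquad\beta=\frac{2f}{\sqrt{c_1R}}.$$

The Cauchy–Schwarz inequality gives, for any time $\tau$,

$$S_b[b+y]\ge\frac12\int\frac{d\omega}{2\pi}\big(\rho\omega^2+\eta|\omega|+\beta\big)|y_\omega|^2\ge\frac{|y(\tau)|^2}{2I},$$

where

$$I=\int\frac{d\omega/2\pi}{\rho\omega^2+\eta|\omega|+\beta}\le\frac1{\pi\eta}\Big(2+\ln\frac{\eta^2}{\rho\beta}\Big).$$

The last estimate follows by splitting the integral at $|\omega|=\beta/\eta$ and $\eta/\rho$. The argument of Section IV B thus applies with $B=c_1R/2I$.

*Upper bound.* Let $\delta\ge0$ be a move that lowers the energy by $E\ge f/2$, and put $Q=\sum\delta_z^2$. Any move that is downhill at the force $f/2$ has this property. At most $Q$ sites move, and convexity of the elastic energy gives

$$V[u+t\delta]-V[u]\le U_0Q-tE,\qquad0\le t\le1.$$

Take $x=u+\chi(\tau)\delta$, with $\chi$ a trapezoid of unit height, ramps of unit duration and a plateau of duration $\tau_0$. Its Fourier transform obeys $|\chi_\omega|\le\min(\tau_0+1,\,2/|\omega|,\,4/\omega^2)$. Inserting this in (8) yields

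$$S_u[x]\le(\rho+2U_0)Q+\frac{2\eta Q}\pi\big[1+\ln(1+\tau_0)\big]-E\tau_0.$$

We first raise the height from zero to one at $\tau_0=0$, and then increase $\tau_0$ until the action is negative. Maximizing over $\tau_0$ gives

$$S_B(u)\le CQ\ln(Q/f).\tag{20}$$

The logarithm is the one familiar from the biased Ohmic two-state system [12]. Together the two bounds read

$$\boxed{\ \frac{c\,\Omega_2(2f)}{\ln[\Omega_2(2f)/f]}\le S(f)\le C\,\Omega_2(f/2)\,\ln[\Omega_2(f/2)/f]\ }\tag{21}$$

### E. Rare Barriers

An infinite sample contains arbitrarily strong obstacles, which might make $\Omega_p(f)$ diverge with $N$ and produce $\alpha>1$. We now show that this does not happen.

Let $\varphi$ be the ground state at $f=0$ in a box of side $2L+1$, clamped to zero on the boundary. Define $\bar\zeta$ as the smallest exponent such that, for every $\nu>0$, the probability of $\max|\varphi|>L^{\bar\zeta+\nu}$ decays faster than any power of $L$. This is the equilibrium roughness exponent, defined through its tail. Appendix B shows that $\bar\zeta\le(4-d)/4$.

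Fix a small $\nu>0$, let $f$ be sufficiently small, and put

$$L=\lceil f^{-1/(2-\bar\zeta-2\nu)}\rceil,\qquad D=\lceil CL/f\rceil.$$

Appendix A proves that the following holds with probability tending to one as $N\to\infty$ through multiples of $D$. *Every* metastable state has at least $N^d/2D^d$ separate boxes of side $2L+1$, each admitting a nonzero forward move $\delta$ with

$$\delta_z\le fL^2,\qquad V_f[u+\delta]-V_f[u]\le-\frac f2\sum_z\delta_z.\tag{22}$$

A well configuration with $\Delta u_z>F$ at some site has $\Omega_p=1$, and the appendix covers all others. Hence $\Omega_p(f)\le(2L+1)^d(fL^2)^p$, uniformly in $N$. This proves the upper half of (11), with $\zeta$ replaced by $\bar\zeta$, up to an arbitrarily small change in the exponent.

By (18) and (20), each of these boxes offers a decay with action at most $S_+=f^{-(d+p\bar\zeta)/(2-\bar\zeta)-O(\nu)}$. Here $p=1$ for $\eta=0$ and $p=2$ for $\eta>0$. We let the rates in separate boxes add and, as usual, neglect backward jumps. Each decay advances at least one site by one well, so

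$$v\ge\tfrac12\Gamma_0D^{-d}e^{-S_+/\hbar},\tag{23}$$

with $\Gamma_0$ the attempt frequency. Since $D$ is only a power of $1/f$ and $N$ has dropped out, this bound holds in the infinite system at fixed small $\hbar$.

### F. Results: Quantum Creep

Inserting the static scaling (11) in (19) gives the creep law for massive dynamics,

$$v\propto\exp\Big[-\frac{\rm const}{\hbar}\,f^{-(d+\zeta)/(2-\zeta)}\Big].\tag{24}$$

Inserting it in (21) gives, for any nonzero Ohmic friction and up to a logarithmic factor in the exponent,

$$v\propto\exp\Big[-\frac{\rm const}{\hbar}\,f^{-(d+2\zeta)/(2-\zeta)}\Big].\tag{25}$$

The dissipative exponent of the scaling theory therefore persists as $f\to0$. The crossover to an inertial regime predicted in Ref. [4] is absent.

Without using (11), Eq. (23) and Appendix B give $\alpha\le1$ and

$$\mu\le\frac{3d+4}{d+4}\quad(\eta=0),\qquad\mu\le2\quad(\eta>0).\tag{26}$$

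The table compares the exponents for random-bond disorder, using $\zeta=2/3$ in $d=1$ and $\zeta\approx0.208(4-d)$ otherwise [4].

| $d$ | Massive, Eq. (24) | Massive, bound (26) | Massive, single particle | GFB ($\alpha=2$) | Ohmic, Eq. (25) |
|---|---|---|---|---|---|
| 1 | 5/4 | 7/5 | 1 | 2 | 7/4 |
| 2 | 1.53 | 5/3 | 1.16 | 2.32 | 1.79 |
| 3 | 1.79 | 13/7 | 1.35 | 2.70 | 1.91 |

In each dimension the GFB exponent violates the massive bound (26).

For periodic disorder the jumps are of one period, and we set $\zeta=0$ in (11). Equation (24) then gives $\mu=d/2$. In $d=1$ this agrees with the independently obtained value $1/2$ [6,7].

### G. Results: Classical Creep and Crossover

The massive action can also be compared directly with the thermal barrier $U(f)$, the largest escape barrier in the sample [10].

Let $b$ maximize $\Omega_1(\cdot,f)$, and let $u^*$ be the lowest configuration behind $b$ at the force $f/2$. For any $x$ with $y=x\vee b-b\in\mathcal R$, Eqs. (7) and (12) give

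$$V_{f/2}[x]\ge V_{f/2}[u^*]+\frac f2\sum_zy_z.$$

A thermal path from $u^*$ to a lower state must cross the outer boundary of $\mathcal R$. There $\sum y_z\ge c\,\Omega_1(f)$, because $\Sigma(x)\le x\sqrt{\kappa/8}$. Hence $U(f/2)\ge cf\,\Omega_1(f)$, and (19) implies

$$S(f)\le C\,U(f/2)/f.\tag{27}$$

Thus $\mu\le\mu_T+1$ holds with no scaling hypothesis. The scaling laws (1) and (11) saturate this bound. The crossover temperature is then $T_{\rm cr}\sim\hbar U/S\propto\hbar f$, independently of $d$ and $\zeta$.

## V. Validity of the Results

### A. Static Input

Equations (19), (21), (22) and (27) are derived without scaling assumptions. We have **not** proved the lower half of (11), namely that configurations stable up to the volume $L_f^du_f$ exist. The equalities (24) and (25) rest on it.

This assumption is common to all theories of collective creep, including Ref. [4]. It involves neither the dynamics nor the barrier heights. It has also been tested numerically. Ferrero *et al.* [13] moved a string, in a similar lattice model, by repeatedly applying the smallest rearrangement that lowers its energy. They found that the swept area has a cutoff $\propto f^{-1.25}$, as (11) requires.

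### B. Semiclassical Kinetics

The passage from actions to velocities uses the kinetics of Section II, which we have not derived from real-time quantum dynamics. In particular, we neglect overshoot after a jump, which could speed up the motion.

The lower bounds on $S(f)$ refer to $\hbar\to0$ in a finite sample, with constants independent of its size. This is the order of limits used for thermal creep in Ref. [10]. Only the bound (23) takes $N\to\infty$ first.

GFB use the Langevin equation as an approximation to the dynamics whose Euclidean action is (8). We have not determined whether their $\alpha=2$ originates in that approximation or in the renormalization scheme.

### C. Form of the Pinning Potential

The cusps in (5) simplify the proofs, but the mechanism does not need them. For an arbitrary potential, let $w_z(x)$ be the height of $U_z(x)+dx^2$ above its convex envelope. Let $u$ be the ground state of a clamped segment. Minimizing over the even sites with the odd sites held fixed gives

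$$V[x]-V[u]\ge\sum_{z\ {\rm even}}w_z(x_z),$$

and likewise with the sublattices exchanged. Each nonconvex interval crossed by a site therefore costs a finite action.

For weak pinning we expect Larkin domains to play the role of the sites, but we have not proved this. Our upper bounds use bounded well energies and do not cover random-field disorder.

## VI. Conclusions

We have reduced the tunneling action of a strongly pinned manifold to static quantities. For massive dynamics it is the swept volume, and for Ohmic dynamics it is the summed squared displacement, up to logarithms. Rare obstacles do not raise the power of $1/\hbar$. With the standard size of the tunneling segment, the massive creep exponent exceeds the thermal one by exactly one and equals $5/4$ for a string.

## Appendix A: Density of Forward Moves

We prove (22) for all well configurations with $\Delta u\le F$. The argument combines the sliding paraboloids of elliptic regularity theory [14] with a counting of pinned configurations, in the spirit of Ref. [15].

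*One box.* Let $\Lambda$ be the box of side $2L+1$ centered at $z_0$, and let $P$ be a fixed function with $\Delta P=-f/4$. Let $g$ minimize $V_{f/2}$ in $\Lambda$ with boundary values $P$.

Let $\gamma$ solve $-\Delta\gamma=1$ in $\Lambda$ with zero boundary values. Comparison with parabolas gives $\gamma(z_0)\ge L^2/2d$ and $\gamma\le2L^2$. By the tilt symmetry, $g-P-f\gamma/4$ has the same distribution as $\varphi$.

Put $h=fL^2/32d$, and call the pair $(\Lambda,P)$ *good* if $|g-P-f\gamma/4|\le h$ throughout $\Lambda$. This event depends only on the disorder at the sites of $\Lambda$. For small $f$ we have $h\ge L^{\bar\zeta+\nu}$, so the probability $\pi_L$ that it fails decays faster than any power of $L$.

Suppose that the pair is good, that $u\ge P$, and that $u_{z_0}\le P(z_0)+h$. Then $g(z_0)\ge P(z_0)+3h>u_{z_0}$. The move $\delta=u\vee g-u$ in $\Lambda$ is therefore nonzero, and $\delta\le fL^2/2+h\le fL^2$.

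The configuration $u\wedge g$ has boundary values $P$. By (7) and the minimality of $g$, we get $V_{f/2}[u+\delta]\le V_{f/2}[u]$. This is (22).

*Contact points.* Extend $u$ periodically to $\mathbb Z^d$ and set $\lambda=f/4d$. For each $q\in(D\mathbb Z)^d$ define

$$A_q=\min_z\Big[u_z+\frac\lambda2|z-q|^2\Big],\qquad P_q(z)=A_q-\frac\lambda2|z-q|^2.$$

Then $\Delta P_q=-f/4$ and $P_q\le u$, with equality at a contact point $z_q$. We choose these points periodically in $q$. One period contains $m^d$ of them, where $m=N/D$.

We claim that the boxes around distinct contact points are separate. The function $\psi=u-P_q$ is nonnegative, vanishes at $z_q$, and has $\Delta\psi\le2F$. For a simple random walk $X_t$ started at $z_q$, this gives $\langle\psi(X_t)\rangle\le Ft/d$.

For $q'\ne q$ we also have $\psi\ge P_{q'}-P_q$. The right side is linear, has slope at least $\lambda D$, and is nonnegative at $z_{q'}$. Averaging its positive part gives

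$$\langle\psi(X_t)\rangle\ge\lambda D\big(c\sqrt t-|z_q-z_{q'}|\big).$$

If the two boxes overlapped or touched, taking $t$ to be a large multiple of $L^2$ would yield $D\le C'L/f$. We choose the constant in the definition of $D$ to exclude this.

*Counting.* To each $u$ we assign the list of pairs $(z_q,\lfloor A_q/h\rfloor)$ over one period. By periodicity of the medium we may assume $0\le\min u<M$. Each entry then has a range polynomial in $N$.

Let $q'=q+De_i$, with $e_i$ the $i$-th coordinate vector. Using each of $z_q$ and $z_{q'}$ as a trial point for the other minimum shows two things:

- The $i$-th coordinate of the contact point increases by some $\ell\ge0$ from $q$ to $q'$.
- Given the contact points, $A_{q'}-A_q$ lies in a known interval of length $\lambda D\ell$.

Along a line of $m$ steps in direction $i$, the increments $\ell$ add up to $N$. They can be chosen in at most $\binom{N+m}{m}\le[e(D+1)]^m$ ways. The increments of $\lfloor A_q/h\rfloor$ can then be chosen in at most

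$$\prod(3+\lambda D\ell/h)\le(3+\lambda D^2/h)^m$$

ways, by the inequality of arithmetic and geometric means.

There are $dm^{d-1}$ lines, and their starting values contribute a factor $e^{o(m^d)}$ as $N\to\infty$. Since $f\ge L^{-2}$, we have $D\le CL^3$. The number of possible lists is therefore at most $L^{C_2m^d}$, with $C_2$ independent of $f$.

A fixed list specifies $m^d$ disjoint boxes and the paraboloids $P_q$ with $A_q$ rounded down to a multiple of $h$. The corresponding events are independent. At least half of these pairs fail to be good with probability at most $(2\sqrt{\pi_L})^{m^d}$.

Summing over lists gives $(2L^{C_2}\sqrt{\pi_L})^{m^d}$, which tends to zero as $N\to\infty$ once $f$ is small. Outside this event, every $u$ has at least $m^d/2$ good boxes. The rounded paraboloids lie below $u$ and come within $h$ of it at $z_q$, so the one-box argument applies to each of them.

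## Appendix B: Bound on the Roughness

We adapt the argument of Dembin, Elboim, Hadas and Peled [16] to the potential (5). We use the bounded-differences inequality [17]: if changing one of $n$ independent variables changes a function by at most $U_0$, then the function deviates from its mean by $tU_0\sqrt n$ or more with probability at most $2e^{-2t^2}$.

Let $s$ be a fixed function supported on $n$ sites of the box. Let $E_0$ be the ground energy, and let $E_\pm$ be the ground energies in the medium shifted by $\pm\theta s$, with $\theta>0$. Using $\varphi\pm\theta s$ as trial states gives

$$E_\pm\le E_0\pm\theta(\nabla\varphi,\nabla s)+\frac{\theta^2}2|\nabla s|^2.$$

Conditioned on the disorder outside the support of $s$, the three energies have the same mean. Thus $|E_\pm-E_0|\le2tU_0\sqrt n$, except with probability $8e^{-2t^2}$. Optimizing over $\theta$ gives

$$|(\nabla\varphi,\nabla s)|\le2\sqrt{tU_0}\;n^{1/4}|\nabla s|.\tag{B1}$$

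Fix a site $z_0$. Let $G_j$ be the Dirichlet Green's function with source $z_0$ in the part of the box where $|z-z_0|_\infty<2^j$, and let $G_{-1}=0$. With $s_j=G_j-G_{j-1}$ we have $\varphi_{z_0}=\sum_j(\nabla\varphi,\nabla s_j)$, where $2^j\le CL$.

The function $s_j$ is supported on at most $2^{(j+1)d}$ sites. Moreover,

$$|\nabla s_j|^2=G_j(z_0)-G_{j-1}(z_0)\le C2^{j(2-d)},$$

by the maximum principle and the standard Green's function estimate in a cube. Summing (B1) over $j$ gives $|\varphi_{z_0}|\le C\sqrt t\,L^{(4-d)/4}$ for $d\le3$.

With $t=\ln L$, the total failure probability over all $j$ and $z_0$ decays faster than any power of $L$. Hence $\bar\zeta\le(4-d)/4$.

## References

[1] L. B. Ioffe and V. M. Vinokur, J. Phys. C **20**, 6149 (1987).

[2] M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin, and V. M. Vinokur, Phys. Rev. Lett. **63**, 2303 (1989).

[3] G. Blatter, V. B. Geshkenbein, and V. M. Vinokur, Phys. Rev. Lett. **66**, 3297 (1991).

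[4] D. A. Gorokhov, D. S. Fisher, and G. Blatter, Phys. Rev. B **66**, 214203 (2002).

[5] I. Balog, L. Šaravanja, and A. A. Fedorenko, arXiv:2606.31663.

[6] T. Nattermann, T. Giamarchi, and P. Le Doussal, Phys. Rev. Lett. **91**, 056603 (2003).

[7] S. V. Malinin, T. Nattermann, and B. Rosenow, Phys. Rev. B **70**, 235120 (2004).

[8] M. J. Thill and D. A. Huse, Physica A **214**, 321 (1995).

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] A. B. Kolton, A. Rosso, T. Giamarchi, and W. Krauth, Phys. Rev. B **79**, 184207 (2009).

[11] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).

[12] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[13] E. E. Ferrero, L. Foini, T. Giamarchi, A. B. Kolton, and A. Rosso, Phys. Rev. Lett. **118**, 147208 (2017).

[14] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations* (AMS, Providence, 1995).

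[15] P. W. Dondl and M. Scheutzow, Ann. Appl. Probab. **27**, 3189 (2017).

[16] B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.

[17] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.
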